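\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathcal P}
\def\EE{\mathcal E}
\def\BB{\mathcal B}
\def\e{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[MZ inequalities without Bernstein's inequality]{Marcinkiewicz--Zygmund inequalities\\ without Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolomoitsev and Tikhonov derived Marcinkiewicz--Zygmund (MZ) inequalities in a quasi-Banach function lattice $X$ from a Bernstein inequality in $X$. We prove that for polynomials no such hypothesis is needed. In every $q$-normed lattice on a Borel subset of $\R^d$ or on $\T^d$, polynomials of degree $n$ satisfy a weighted MZ inequality with $O(n^{d+d^2/(2q)})$ nodes, uniformly in the lattice and in the set. If $X$ has an upper $p$-estimate, then $q$ can be replaced by $p$, and the resulting bound is sharp for every $p$. The case $p=\infty$ shows that every compact subset of $\R^d$ or $\C^d$ has a polynomial mesh of size $O(n^d)$.
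\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a trigonometric polynomial of degree at most $n$ and let $t_k=2\pi k/N$, where $N\ge 3n$. For $1\le p\le\infty$, the Marcinkiewicz--Zygmund (MZ) inequality \cite[Ch.~X, \S~7]{Z} compares $T$ with a step function:
$$
\|T\|_{L_p(\T)}\asymp\bigg\|\sum_{k=0}^{N-1}|T(t_k)|\chi_{[t_k,t_{k+1})}\bigg\|_{L_p(\T)}.
$$
Kolomoitsev and Tikhonov \cite{KT} extended this relation to quasi-Banach function lattices $X$ and to general spaces of smooth functions. Their main result \cite[Theorems~2.6 and~2.10]{KT} assumes a Bernstein inequality in $X$ for derivatives of all orders and gives
\begin{equation}\label{kt}
\bigg\|\sum_{k=1}^N\sup_{\Omega_k}|F|\,\chi_{\Omega_k}\bigg\|_X\lesssim\|F\|_X\lesssim\bigg\|\sum_{k=1}^N\inf_{\Omega_k}|F|\,\chi_{\Omega_k}\bigg\|_X
\end{equation}
for cells $\Omega_k$ whose size is dictated by that inequality. For trigonometric polynomials on $\T^d$, the hypothesis $\|\partial_jT\|_X\le\sigma\|T\|_X$ leads to $N\asymp\sigma^d$ cells. However, $\sigma$ may be arbitrarily large even when the degree is fixed. This leaves the following question.

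\smallskip
\noindent{\it How many nodes does an MZ inequality for polynomials of degree $n$ require if nothing is assumed about the lattice or about the underlying set?}
\smallskip

We determine this number up to a constant factor. For every $q$-normed lattice in $d$ real variables, a weighted form of \eqref{kt} holds, with constants arbitrarily close to $1$, for
\begin{equation}\label{answer}
N\lesssim n^{d+\frac{d^2}{2p}}.
\end{equation}
Here one can always take $p=q$, and any larger $p$ for which $X$ has an upper $p$-estimate is also allowed (Theorem~\ref{main}). The weight cannot be omitted in general, but a very weak Nikolskii inequality removes it. The bound \eqref{answer} is sharp for all $d$ and $p$ (Theorem~\ref{lower}). For instance, the exact order for Banach lattices in one variable is $n^{3/2}$.

The result is new already for the uniform norm, where $p=\infty$. It gives norming sets of $O(n^d)$ points on every compact subset of $\R^d$ or $\C^d$ (Corollary~\ref{mesh}). To our knowledge, the best earlier bound for general compact sets was $O((n\log n)^d)$ \cite{BBCL}, and the logarithm had been removed only under geometric assumptions; see Subsection~\ref{hist}.

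\smallskip
{\it Notations.} Let $\Omega$ be a nonempty Borel subset of $\R^D$ or of $\C^D$. We put $\theta=1$ in the first case and $\theta=2$ in the second. By $\PP_m$ we denote the polynomials in the $D$ coordinates with complex coefficients and total degree at most $m$. For $S\subset\Omega$, let $h_S(m)=\dim\PP_m|_S$. We fix $d\in\N$ and $\kappa>0$ such that
\begin{equation}\label{dim}
h_\Omega(m)\le\kappa m^d,\qquad m\in\N.
\end{equation}
The choice $d=D$, $\kappa=2^D$ is always possible. The torus $\T^d\subset\R^{2d}$ satisfies \eqref{dim} with $\kappa=3^d$. On it we have $\PP_n\subset\mathcal T_n^d\subset\PP_{dn}$, where $\mathcal T_n^d$ consists of the trigonometric polynomials of degree at most $n$ in each variable.

A \emph{$q$-normed lattice} on $\Omega$, $0<q\le1$, is a linear space $X$ of Borel functions with a functional $\|\cdot\|_X\ge0$ such that
\begin{itemize}
\item[1)] $\|\lambda f\|_X=|\lambda|\|f\|_X$ and $\|f+g\|_X^q\le\|f\|_X^q+\|g\|_X^q$;
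\item[2)] if $f$ is Borel, $g\in X$ and $|f|\le|g|$, then $f\in X$ and $\|f\|_X\le\|g\|_X$.
\end{itemize}
We say that $X$ has an \emph{upper $p$-estimate}, $q\le p\le\infty$, if
\begin{equation}\label{upper}
\big\|\max(|f|,|g|)\big\|_X\le\big(\|f\|_X^p+\|g\|_X^p\big)^{1/p},\qquad f,g\in X,
\end{equation}
with the maximum on the right for $p=\infty$. For $p=q$ this is automatic.

When writing $\PP_n\subset X$, we understand that $\|P\|_X>0$ for every $P\in\PP_n$ that is not identically zero on $\Omega$. For a quasi-Banach lattice over a measure, this is achieved by deleting a null set, since $\PP_n$ has finite dimension.

Unless stated otherwise, the constants $C$ and those implied by $\lesssim$ and $\asymp$ depend only on $D,d,\kappa,p$.

\smallskip
{\it Structure of the paper.} Section~2 deals with finite sets. There we construct a measure whose Christoffel functions of degrees $m$ and $2m$ are comparable, and use it to build partitions and to estimate a local maximal function. The main theorem is proved in Section~3 and its sharpness in Section~4. Section~5 contains applications and historical notes. An algebraic lemma is placed in the Appendix.

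\section{Extremal measures and maximal functions}\label{fin}

In this section $\Omega$ is finite. We set
$$
\gamma=2^D+1,\qquad c=\frac1{2\sqrt\gamma}<\frac12.
$$
A \emph{kernel of degree $m$} is a finite sum $K(x,y)=\sum_if_i(x)\overline{f_i(y)}$ with $f_i\in\PP_m$ and $K(x,x)>0$ on $\Omega$. If $\theta=1$, the $f_i$ are required to be real. Sums and products of kernels are kernels. Let $e_x$ be the unit vector $(f_i(x))_i/\sqrt{K(x,x)}$ and put
$$
\delta_K(x,y)=\big(1-|\langle e_x,e_y\rangle|^2\big)^{1/2}=\bigg(1-\frac{|K(x,y)|^2}{K(x,x)K(y,y)}\bigg)^{1/2}.
$$
This is a pseudometric, being the norm of the difference of the orthogonal projections onto $\C e_x$ and $\C e_y$. Clearly,
\begin{equation}\label{prod}
1-\delta_{KK'}^2=(1-\delta_K^2)(1-\delta_{K'}^2),\qquad\text{so that}\quad\delta_{KK'}\ge\max(\delta_K,\delta_{K'}).
\end{equation}
Since $\min_{|\zeta|=1}|e_x-\zeta e_y|\le\sqrt2\,\delta_K(x,y)$, every orthogonal projection $\Pi$ satisfies
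\begin{equation}\label{proj}
\big||\Pi e_x|-|\Pi e_y|\big|\le\sqrt2\,\delta_K(x,y).
\end{equation}

\subsection{An extremal problem for Gram determinants}

Let $\nu$ be a positive function on $\Omega$, regarded as a measure. Denote by $\Delta_m(\nu)$ the Gram determinant in $L_2(\nu)$ of a fixed monomial basis of $\PP_m|_\Omega$, and by $K_m^\nu$ the reproducing kernel of $\PP_m|_\Omega\subset L_2(\nu)$. The formula for the derivative of a determinant and the Cauchy--Binet formula give
\begin{equation}\label{cb}
\frac{\partial\log\Delta_m(\nu)}{\partial\nu(x)}=K_m^\nu(x,x),\qquad\Delta_m(\nu)=\sum_Sa_S\prod_{y\in S}\nu(y).
\end{equation}
Here $S$ runs over the unisolvent sets, that is, the sets with $|S|=h_S(m)=h_\Omega(m)$, and the numbers $a_S>0$ do not depend on $\nu$.

For $m\in\N$ and a positive function $W$ on $\Omega$, define
$$
\Psi(\nu,W)=\log\Delta_{2m}(\nu W^{-2})-\gamma\log\Delta_m(\nu),\qquad\EE_m(W)=\sup_{\nu\ge1}\Psi(\nu,W).
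$$
By \eqref{cb}, $\EE_m$ is nonincreasing in $W$ and
\begin{equation}\label{hom}
\EE_m(tW)=\EE_m(W)-2h_\Omega(2m)\log t,\qquad t>0.
\end{equation}

\begin{proposition}\label{key}
The supremum $\EE_m(W)$ is attained at some $\nu$. Put
$$
A=K_m^\nu,\quad B=K_{2m}^{\nu W^{-2}},\quad\widetilde W(x)=\sqrt{\frac{B(x,x)}{A(x,x)}},\quad\ell(x)=\frac{B(x,x)\nu(x)}{W(x)^2}.
$$
Then the following assertions are valid.

\smallskip
\noindent{\rm (A)} $\widetilde W\le\sqrt\gamma\,W$, and the measure $\ell$ has total mass $h_\Omega(2m)$.

\smallskip
\noindent{\rm (B)} If $F\in\PP_m$ and $|F|\le W$, then $|F|\le\widetilde W$ and
$$
\bigg|\frac{|F(x)|}{\widetilde W(x)}-\frac{|F(y)|}{\widetilde W(y)}\bigg|\le3\delta_{AB}(x,y),\qquad x,y\in\Omega.
$$

\noindent{\rm (C)} If $F\in\PP_m$ and $\max_\Omega|F|/W=1$, then $\ell(\{|F|>cW\})\ge c^2$.

\smallskip
\noindent{\rm (D)} For every positive function $W'$,
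$$
\EE_m(W')\ge\EE_m(W)+2\sum_{y\in\Omega}\ell(y)\log\frac{W(y)}{W'(y)}.
$$
\end{proposition}

\begin{proof}
For $\nu\ge1$ let $S_t=\{\log\nu>t\}$. If $S$ is unisolvent for $\PP_m$, then
$$
\sum_{y\in S}\log\nu(y)=\int_0^\infty|S\cap S_t|\,dt\le\int_0^\infty h_{S_t}(m)\,dt.
$$
Equality holds when $S$ is selected greedily in the order of decreasing $\nu$. By \eqref{cb}, $\log\Delta_m(\nu)$ therefore differs from the last integral by a quantity bounded independently of $\nu$. The same argument applies to $\log\Delta_{2m}(\nu W^{-2})$. Lemma~\ref{doubling} now yields
$$
\Psi(\nu,W)=\int_0^\infty\big(h_{S_t}(2m)-\gamma h_{S_t}(m)\big)\,dt+O(1)\le-\log\max_\Omega\nu+O(1),
$$
where $O(1)$ may depend on everything except $\nu$. Hence a maximizer exists.

(A) Each value $\nu(x)$ may be increased, so $\partial\Psi/\partial\nu(x)\le0$ at the maximizer. By \eqref{cb}, this means that $B(x,x)W(x)^{-2}\le\gamma A(x,x)$. The mass of $\ell$ is the trace of the identity on $\PP_{2m}|_\Omega$.

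(B) The polynomial $G=F\,A(\cdot,x)/\sqrt{A(x,x)}\in\PP_{2m}$ has norm at most $1$ in $L_2(\nu W^{-2})$. Expanding $G$ in an orthonormal basis and using \eqref{proj}, we see that
$$
g(z)=\frac{|G(z)|}{\sqrt{B(z,z)}}=\frac{|F(z)|}{\widetilde W(z)}\sqrt{1-\delta_A(x,z)^2}
$$
satisfies $g\le1$ and $|g(x)-g(y)|\le\sqrt2\,\delta_B(x,y)$. Taking $z=x$, we get $|F(x)|\le\widetilde W(x)$ for every $x$. Consequently, $g(y)$ differs from $|F(y)|/\widetilde W(y)$ by at most $\delta_A(x,y)$. It remains to use \eqref{prod}.

(C) Let $|F(x)|=W(x)$ and $Z=\{|F|>cW\}$. The reproducing property of $B$ gives
$$
W(x)A(x,x)\le\sum_{y\in\Omega}\frac{|F(y)|}{W(y)}\,|A(y,x)|\,\frac{|B(y,x)|}{W(y)}\,\nu(y).
$$
We apply the Cauchy--Schwarz inequality separately on $\Omega\setminus Z$ and on $Z$. On $Z$ we also use $|B(y,x)|^2\le B(x,x)B(y,y)$. Together with (A), this gives
$$
W(x)A(x,x)\le\big(c+\sqrt{\ell(Z)}\big)\sqrt{A(x,x)B(x,x)}\le\frac{c+\sqrt{\ell(Z)}}{2c}\,W(x)A(x,x).
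$$

(D) By \eqref{cb}, $\Psi(\nu,W')$ is a convex function of the vector $\log W'$, and its gradient at $W'=W$ is $-2\ell$. Since $\EE_m(W')\ge\Psi(\nu,W')$, the assertion follows.
\end{proof}

\subsection{Partitions into sets of small diameter}

\begin{lemma}\label{cover}
Let $K_1,\dots,K_J$ be kernels of degrees $m_1,\dots,m_J\in\N$ and let $\eta_1,\dots,\eta_J\in(0,1]$. Then $\Omega$ can be partitioned into at most
$$
C\bigg(\sum_{j=1}^Jm_j\eta_j^{-\theta}\bigg)^d
$$
sets, each of $\delta_{K_j}$-diameter at most $\eta_j$ for all $j$.
\end{lemma}

\begin{proof}
Consider first one kernel $K=K_j$, and let $x\in\Omega$, $s\in\N$. If $\theta=2$, put
$$
U(y)=K(y,y)^{s/2},\qquad F_x(y)=K(y,x)^sK(x,x)^{-s/2}.
$$
Then $|F_x(y)|/U(y)=(1-\delta_K(x,y)^2)^{s/2}$. If $\theta=1$, put
$$
U(y)=K(y,y)^s,\qquad F_x(y)=U(y)\frac{\sin(2s+1)\phi}{(2s+1)\sin\phi},\quad\text{where}\quad\cos\phi=\langle e_x,e_y\rangle.
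$$
The fraction is a polynomial of degree $s$ in $\cos^2\phi$, so $F_x\in\PP_{2sm_j}$. Its modulus is at most $1$ and at most $1/((2s+1)\delta_K(x,y))$.

In both cases we can choose $s\lesssim\eta_j^{-\theta}$ so that $|F_x|\le U$, $|F_x(x)|=U(x)$, and $|F_x(y)|\le cU(y)$ whenever $\delta_K(x,y)\ge\eta_j/4$.

Now multiply these polynomials over $j$. The products have degree at most $m\lesssim\sum_jm_j\eta_j^{-\theta}$. Apply Proposition~\ref{key} with $W$ equal to the product of the weights $U$, which does not depend on $x$. By (C), every open ball of radius $1/4$ in the pseudometric $\max_j\delta_{K_j}/\eta_j$ has $\ell$-measure at least $c^2$. By (A), a maximal $1/2$-separated set has at most $h_\Omega(2m)/c^2\lesssim m^d$ points. Assigning each point of $\Omega$ to a nearest point of this set gives the partition.
\end{proof}

\subsection{Boundedness of a local maximal function}\label{secmax}

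Let $X\supset\PP_n$ be a lattice on the finite set $\Omega$ with an upper $p$-estimate. We put
$$
\Lambda=n^{\frac d{2p}},\qquad\BB=\{P\in\PP_n:\|P\|_X\le1\},\qquad w(x)=\max_{P\in\BB}|P(x)|>0,
$$
and choose $P_x\in\BB$ with $|P_x(x)|=w(x)$.

Apply Proposition~\ref{key} with $m=n$ and $W=w$. Let $H=AB$, which is a kernel of degree $3n$, and set
$$
Q(x,t)=\{y\in\Omega:\delta_H(x,y)<t\},\qquad r=c/9.
$$
By (A) and (B), we have $w\le\widetilde w\le w/(2c)$. Thus $|P_x(x)|/\widetilde w(x)\ge2c$, and (B) shows that $|P_x|\ge c\widetilde w\ge cw$ on $Q(x,3r)$. So $\|w\chi_{Q(x,3r)}\|_X\le1/c$, and \eqref{upper} gives
\begin{equation}\label{balls}
\|w\chi_E\|_X\le J^{1/p}/c\quad\text{if $E$ is covered by $J$ balls $Q(x,3r)$.}
\end{equation}
By Lemma~\ref{cover}, the whole of $\Omega$ is covered by $Cn^d$ balls of radius $2r$.

Fix the least $s\in\N$ with $(1-r^2)^{s/2}\le c$, and put
$$
K=H^s,\qquad U(y)=\sqrt{K(y,y)},\qquad G_x=K(\cdot,x)/U(x)\in\PP_{3sn}.
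$$
Then
\begin{equation}\label{peak}
|G_x|\le U,\qquad G_x(x)=U(x),\qquad|G_x|\le cU\ \text{ outside }Q(x,r).
\end{equation}

The next lemma provides one function of norm at most $1$ that dominates each element of $\BB$, up to a factor $\lambda$, outside a small number of balls.

\begin{lemma}\label{weak}
Let $p<\infty$. There is a positive function $v$ with $\|v\|_X\le1$ such that, for all $P\in\BB$ and $\lambda>0$, the set $\{|P|>\lambda v\}$ can be covered by at most $Cn^d\lambda^{-p}$ balls $Q(x,2r)$.
\end{lemma}

\begin{proof}
Let $m=(3s+1)n$ and $\EE=\EE_m$. We choose $v$ that minimizes $\EE(vU)$ over
$$
\mathcal V=\{v:\ 0<v\le w,\ \|v\|_X\le1\}.
$$
A minimizer exists for the following reasons. Both $\EE$ and $\|\cdot\|_X$ are continuous on positive functions, by monotonicity and the scaling relations. Moreover, every point lies in a unisolvent set, so \eqref{cb} shows that $\EE(vU)\ge\Psi(1,vU)\to\infty$ as $\min v\to0$ in $\mathcal V$.

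Put $b=2/c$. For $\lambda\le b^2$ we simply cover all of $\Omega$. Let $\lambda>b^2$, and let $x_1,\dots,x_J$ be a maximal $2r$-separated subset of $Z=\{|P|>\lambda v\}$ with respect to $\delta_H$. It is enough to estimate $J$. Define the functions
$$
t=\frac{b^2|P|}{\lambda v},\qquad v'=v\max\Big(1,\sqrt t,\frac tb\Big).
$$
Then $v\le v'\le\max(v,b^2|P|/\lambda)\le w$. By \eqref{upper}, $v'/a\in\mathcal V$ for $a=(1+(b^2/\lambda)^p)^{1/p}$. The minimality of $v$ and \eqref{hom} imply
\begin{equation}\label{en1}
\EE(vU)\le\EE(v'U)+2h_\Omega(2m)\log a\le\EE(v'U)+Cn^d\lambda^{-p}.
\end{equation}

To obtain an estimate in the opposite direction, let $\ell$ be the measure from Proposition~\ref{key} for $W=v'U$. The polynomial $F=bP/\lambda$ satisfies $|F|=vt/b\le v'$. Equality holds on $Z$, where $t>b^2$. By \eqref{peak} and Proposition~\ref{key}(C), the sets
$$
Z_j=\{|FG_{x_j}|>cv'U\},\qquad j=1,\dots,J,
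$$
have $\ell(Z_j)\ge c^2$. On $Z_j$ we have $|G_{x_j}|>cU$. Hence $Z_j\subset Q(x_j,r)$, and these sets are disjoint. On $Z_j$ we also have $|F|>cv'\ge cv$, which gives $t>2$ and $v'\ge\sqrt2\,v$. Since $v'\ge v$ everywhere, Proposition~\ref{key}(D) yields
$$
\EE(vU)\ge\EE(v'U)+Jc^2\log2.
$$
Comparing this with \eqref{en1}, we get $J\lesssim n^d\lambda^{-p}$.
\end{proof}

\begin{proposition}\label{maximal}
There is a partition $\Omega=E_0\cup\dots\cup E_I$, with $2^I\lesssim\Lambda$ and some $E_i$ possibly empty, such that for every $P\in\BB$ the function
$$
P^*(x)=\max\bigg\{4^{-i},\ \max_{y\in E_i\cap Q(x,r)}\frac{|P(y)|}{w(y)}\bigg\},\qquad x\in E_i,
$$
satisfies
\begin{equation}\label{maxest}
\|wP^*\chi_{E_i}\|_X\lesssim(i+1)^{1/p}\,2^{-i}\Lambda,\qquad i=0,\dots,I.
\end{equation}
\end{proposition}

\begin{proof}
Note that $P^*\le1$. If $p=\infty$, we take $E_0=\Omega$ and use \eqref{balls}. For $p<\infty$, let $v$ be as in Lemma~\ref{weak} and put
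$$
E_0=\{w\le\Lambda v\},\qquad E_i=\{2^{i-1}\Lambda v<w\le2^i\Lambda v\},\quad i\ge1.
$$
For $P=P_x$ and $\lambda=w(x)/(2v(x))$, the set in Lemma~\ref{weak} is nonempty. Hence $w/v\lesssim n^{d/p}=\Lambda^2$, and $E_i$ is empty unless $2^i\lesssim\Lambda$.

On $E_i$ we have $4^{-i}w\le2^{-i}\Lambda v$. This settles the case $i=0$. For $1\le j\le2i$, let $E_{i,j}=\{x\in E_i:P^*(x)>2^{-j}\}$. Each point of $E_{i,j}$ lies within distance $r$ of the set $\{|P|>2^{i-j-1}\Lambda v\}$. Lemma~\ref{weak} and \eqref{balls} give
$$
\|w\chi_{E_{i,j}}\|_X\lesssim\frac{n^{d/p}}{2^{i-j}\Lambda}=2^{j-i}\Lambda.
$$
Finally,
$$
wP^*\chi_{E_i}\le\max\Big\{2^{-i}\Lambda v,\ \max_{1\le j\le2i}2^{1-j}w\chi_{E_{i,j}}\Big\}.
$$
Each of the $2i+1$ functions on the right has norm at most $C2^{-i}\Lambda$, so \eqref{upper} gives \eqref{maxest}.
\end{proof}

\section{MZ-type inequalities in arbitrary quasi-Banach lattices}

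We return to a general Borel set $\Omega$ satisfying \eqref{dim} and state the main result.

\begin{theorem}\label{main}
Let $X$ be a $q$-normed lattice on $\Omega$ with $\PP_n\subset X$, $n\in\N$. Let $p=q$ or, more generally, let $p\in[q,\infty]$ be such that $X$ has an upper $p$-estimate. Put $\Lambda=n^{d/(2p)}$ and let $0<\e<1$.

\smallskip
\noindent{\rm (A)} There exist a positive Borel function $\rho$ and a partition of $\Omega$ into Borel sets $\Omega_1,\dots,\Omega_N$, where
\begin{equation}\label{NA}
N\le C\e^{-\theta d}\,n^d\Lambda^{\theta d},
\end{equation}
such that, for all $P\in\PP_n$,
\begin{equation}\label{mz}
\begin{split}
\frac1{(1+\e^q)^{1/q}}\bigg\|\rho\sum_{k=1}^N\sup_{\Omega_k}\frac{|P|}{\rho}\,\chi_{\Omega_k}\bigg\|_X&\le\|P\|_X\\
&\le\frac1{(1-\e^q)^{1/q}}\bigg\|\rho\sum_{k=1}^N\inf_{\Omega_k}\frac{|P|}{\rho}\,\chi_{\Omega_k}\bigg\|_X.
\end{split}
\end{equation}

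\noindent{\rm (B)} Suppose, in addition, that $\|1\|_X\sup_\Omega|P|\le M\|P\|_X$ for all $P\in\PP_n$. Then there is a partition for which \eqref{mz} holds with $\rho\equiv1$ and
\begin{equation}\label{NB}
N\le C\e^{-\theta d}\,n^d\big(\Lambda^\theta+\log(2M)\log^2(2\Lambda)\big)^d.
\end{equation}

The constant $C$ depends only on $D,d,\kappa,p$.
\end{theorem}

In particular, for arbitrary nodes $x_k\in\Omega_k$, the norm $\|P\|_X$ is equivalent, with the constants of \eqref{mz}, to
\begin{equation}\label{disc}
\bigg\|\sum_{k=1}^N|P(x_k)|\,\frac{\rho}{\rho(x_k)}\,\chi_{\Omega_k}\bigg\|_X.
\end{equation}

\begin{proof}
For a given partition and a given weight $\rho$, put
$$
O_\rho P=\rho\sum_{k=1}^N\Big(\sup_{\Omega_k}\frac{|P|}\rho-\inf_{\Omega_k}\frac{|P|}\rho\Big)\chi_{\Omega_k}.
$$
Both weighted step functions in \eqref{mz} differ from $|P|$ by at most $O_\rho P$. It is therefore enough to arrange that
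\begin{equation}\label{osc}
\|O_\rho P\|_X\le\e\qquad\text{whenever}\quad P\in\PP_n,\ \|P\|_X\le1.
\end{equation}

{\it Step 1: assertion {\rm (A)} for finite $\Omega$.} We use the notation of Subsection~\ref{secmax}. On each nonempty $E_i$, apply Proposition~\ref{key} with
$$
m=(1+6si)n,\qquad W_i=wU^{2i}.
$$
Let $A_i$, $B_i$, $\widetilde W_i$ be the resulting objects, and define $\rho=\widetilde W_i/U^{2i}$ on $E_i$.

Let $P\in\BB$, $f=|P|/\rho$ and $x,y\in E_i$. By \eqref{peak} and $c^{2i}\le4^{-i}$, we have
$$
|PG_x^{2i}|\le P^*(x)W_i\quad\text{on }E_i.
$$
Write $\beta=(|G_x(y)|/U(y))^{2i}\le1$. Proposition~\ref{key}(B), applied to $PG_x^{2i}/P^*(x)$, gives
\begin{equation}\label{three}
f(x)\le P^*(x),\quad\beta f(y)\le P^*(x),\quad|f(x)-\beta f(y)|\le3\delta_{A_iB_i}(x,y)P^*(x).
\end{equation}
The first inequality with $P=P_x$, together with Proposition~\ref{key}(A), shows that
\begin{equation}\label{rho}
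w\le\rho\le\sqrt\gamma\,w.
\end{equation}

The kernel $H_i=A_iB_iK^{2i}$ on $E_i$ has degree at most $C(i+1)n$, and by \eqref{prod},
$$
1-\delta_{H_i}(x,y)^2=\big(1-\delta_{A_iB_i}(x,y)^2\big)\beta^2.
$$
If $\delta_{H_i}(x,y)\le\eta\le1/2$, then $\delta_{A_iB_i}(x,y)\le\eta$ and $\beta\ge1-\eta$. In this case \eqref{three} implies
\begin{equation}\label{lip}
|f(x)-f(y)|\le5\eta P^*(x).
\end{equation}

Put $\eta_i=c_1\e2^{i/2}/\Lambda$, where $c_1>0$ is a small constant. Since $2^I\lesssim\Lambda$, we may assume that $\eta_i\le1/2$. By Lemma~\ref{cover}, we split each $E_i$ into cells of $\delta_{H_i}$-diameter at most $\eta_i$. Their total number is
$$
N\lesssim\sum_{i=0}^I\big((i+1)n\,\eta_i^{-\theta}\big)^d\lesssim n^d\Big(\frac\Lambda{c_1\e}\Big)^{\theta d}.
$$
By \eqref{rho} and \eqref{lip}, $O_\rho P\le10\sqrt\gamma\,\eta_iwP^*$ on $E_i$. Proposition~\ref{maximal} gives
$$
\|\chi_{E_i}O_\rho P\|_X\lesssim c_1\e(i+1)^{1/p}2^{-i/2}.
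$$
Summing by means of \eqref{upper}, we get $\|O_\rho P\|_X\lesssim c_1\e$. This proves \eqref{osc} if $c_1$ is small enough.

\smallskip
{\it Step 2: assertion {\rm (B)} for finite $\Omega$.} We may assume that $\|1\|_X=1$. Then $1\le w\le M$ and $1\le\rho\le\sqrt\gamma M$. We choose the cells so that $\rho$ is, in addition, almost constant on each of them. To this end, when applying Lemma~\ref{cover} on $E_i$, we add to $H_i$ the kernels
$$
B_i+4^lA_iK^{2i},\qquad l\in\Z,\quad0\le l\le\log_2(\sqrt\gamma M),
$$
each with the parameter $\eta=c_1\e\le1/10$.

The vector $e_x$ of such a kernel has two blocks, one for each summand. The length of the second block is $(1+4^{-l}\rho(x)^2)^{-1/2}$. By \eqref{proj}, this length varies by at most $\sqrt2\,\eta$ on a cell. Given $x$, choose $l$ with $2^l\le\rho(x)<2^{l+1}$. Then the length stays in $[0.3,0.9]$ on the cell of $x$, and on this interval $2^{-l}\rho$ is a Lipschitz function of it. Hence $|\rho(y)-\rho(x)|\lesssim\eta\rho(x)$ for all $y$ in the cell, and
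$$
\big||P(y)|-|P(x)|\big|\le\rho(y)|f(y)-f(x)|+f(x)|\rho(y)-\rho(x)|\lesssim O_\rho P(x)+\eta|P(x)|.
$$
Thus $O_1P\lesssim\max(O_\rho P,\eta|P|)$ and $\|O_1P\|_X\lesssim c_1\e$. For small $c_1$, this is \eqref{osc} with the weight $1$. The number of cells is at most
$$
C\sum_{i=0}^I\Big((i+1)n\big(\eta_i^{-\theta}+\e^{-\theta}\log(2M)\big)\Big)^d.
$$
Since $I+1\lesssim\log(2\Lambda)$ and $d+1\le2d$, we obtain \eqref{NB}.

\smallskip
{\it Step 3: general $\Omega$.} Define $\BB$ and $w$ as before. The function $w$ is positive and continuous. It belongs to $X$, since it is dominated by a multiple of the sum of the moduli of the monomials in $\PP_n$. Put $\omega=w$ in case (A) and $\omega=1$ in case (B).

The functionals $P\mapsto P(x)/\omega(x)$, $x\in\Omega$, form a bounded set in a finite-dimensional space. Hence, for every $\tau>0$, there are a finite set $Y\subset\Omega$ and a Borel partition $(V_y)_{y\in Y}$ of $\Omega$ such that
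\begin{equation}\label{approx}
\bigg|\frac{P(x)}{\omega(x)}-\frac{P(y)}{\omega(y)}\bigg|\le\tau\|P\|_X,\qquad x\in V_y,\quad P\in\PP_n.
\end{equation}
For a function $g$ on $Y$, let
$$
\mathcal Jg=\omega\sum_{y\in Y}\frac{g(y)}{\omega(y)}\chi_{V_y},\qquad\|g\|_Y=\|\mathcal Jg\|_X.
$$
This defines a $q$-normed lattice on $Y$ with an upper $p$-estimate. By \eqref{approx}, for small $\tau$ we have $\frac12\|P\|_X\le\|P\|_Y\le2\|P\|_X$ on $\PP_n$. In case (B), the additional hypothesis holds on $Y$ with $2M$ in place of $M$.

Steps 1 and 2, with $\e/3$ in place of $\e$, give a partition of $Y$ and a weight $\rho_Y$. In both cases $\omega/2\le\rho_Y\le2\sqrt\gamma\,\omega$ on $Y$; in case (A) this follows from \eqref{rho}. Put $\rho=\mathcal J\rho_Y$, so that $\rho\equiv1$ in case (B). Replace each cell of $Y$ by the union of the corresponding sets $V_y$. For $P\in\BB$, inequality \eqref{approx} gives
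$$
O_\rho P\le\mathcal J(O_{\rho_Y}P)+8\sqrt\gamma\,\tau\omega.
$$
The first term has norm at most $2\e/3$, so \eqref{osc} holds for small $\tau$. The bound for the number of cells does not depend on $\tau$, and the proof is complete.
\end{proof}

\begin{remark}
$(i)$ The weight in {\rm (A)} cannot be omitted. Let $\Omega=[1,R]$, $\|f\|_X=\sup_\Omega|f(x)|/x$ and $P(x)=x$. With $\rho\equiv1$, the first inequality in \eqref{mz} forces $\sup\Omega_k\le2\inf\Omega_k$. Hence $N\ge\log_2R$, although $n=1$.

$(ii)$ The cells in \cite{KT} are described by an explicit geometric condition. The cells above depend on $X$ through extremal problems and need not be connected.
\end{remark}

\section{Sharpness of the number of nodes}

For $p=\infty$, the order $n^d$ in \eqref{NA} is that of the dimension of the polynomial space and cannot be lowered. For $p<\infty$ and $\theta=1$, sharpness follows from the next theorem with $\sigma=n^{1+d/(2p)}$. It applies to every lattice quasi-norm of the sample vector. In particular, it covers \eqref{disc} and all expressions $\|\sum_k|T(x_k)|w_k\|_X$ with nonnegative $w_k\in X$.

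\begin{theorem}\label{lower}
Let $0<p<\infty$, $q=\min(p,1)$, $n\in\N$ and $n\le\sigma\le n^{1+d/(2p)}$. There is a $q$-normed lattice $X$ on $\T^d$, depending on $n$ and $\sigma$, with an upper $p$-estimate and the following properties.

\smallskip
\noindent{\rm (A)} $\frac n\sigma\|f\|_\infty\le\|f\|_X\le\|f\|_\infty$. Consequently, $\|\partial_jT\|_X\le\sigma\|T\|_X$ for all $T\in\mathcal T_n^d$ and $j=1,\dots,d$.

\smallskip
\noindent{\rm (B)} Let $x_1,\dots,x_N\in\T^d$, and let $\mathcal N$ make $\C^N$ a $q$-normed lattice. If
\begin{equation}\label{any}
C_0^{-1}\|T\|_X\le\mathcal N\big(T(x_1),\dots,T(x_N)\big)\le C_0\|T\|_X,\qquad T\in\mathcal T_n^d,
\end{equation}
then $N\ge c_0\sigma^d$, where $c_0=c_0(d,p,C_0)>0$.
\end{theorem}

\begin{proof}
The notation of this proof is independent of Sections~2 and~3. Put
$$
t=\lceil d/p\rceil,\qquad b=\Big\lceil\frac{d+1}{2q}\Big\rceil,\qquad m=\Big\lfloor\frac n{2b+4}\Big\rfloor.
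$$
Since \eqref{any} forces $N\ge(2n+1)^d$, we can take $X=L_\infty$ when $\sigma/n$ is bounded by a constant depending on $d$ and $p$. Otherwise, Bertrand's postulate provides a prime $k>t+2$ with
$$
k\le\min\{(\sigma/n)^p,m^{d/2}\},\qquad k\asymp(\sigma/n)^p.
$$
Let $L=\lfloor k^{1/p}\rfloor$. Then $mL\asymp\sigma$ and $L^d\le k^t$.

\smallskip
{\it Step 1: a family of almost disjoint sets.} We call the points $s\in\{0,\dots,m-1\}^d$ \emph{sites} and give $s$ the label $\sum_js_jm^{j-1}$. To the vectors $a\in\{0,\dots,L-1\}^d$ we assign distinct polynomials over $\Z/k\Z$ of the form
$$
g_a(u)=u^{t+2}+\alpha_tu^t+\dots+\alpha_1u.
$$
An \emph{$a$-block} is the set of $k$ sites with the labels
$$
ek^2+uk+\big((g_a(u)+z)\bmod k\big),\qquad u=0,\dots,k-1,
$$
where the integers $0\le e<\lfloor m^d/k^2\rfloor$ and $0\le z<k$ are fixed. For each $a$, the $a$-blocks are disjoint and together contain at least $m^d/2$ sites.

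If $S$ is an $a$-block, $S'$ is an $a'$-block and $a\ne a'$, then
\begin{equation}\label{design}
|S'\cap(S+h)|\le2(t+1),\qquad h\in\Z^d.
\end{equation}
Indeed, $h$ determines the difference of the labels of $s\in S$ and $s+h\in S'$. This leaves at most two values of the difference $\xi=u'-u$ of their parameters, and it determines $g_{a'}(u+\xi)-g_a(u)$ modulo $k$. The latter is a nonconstant polynomial in $u$ of degree at most $t+1$. For $\xi=0$ this holds because $a\ne a'$. For $0<|\xi|<k$, the coefficient of $u^{t+1}$ is $(t+2)\xi\not\equiv0$. So each $\xi$ allows at most $t+1$ values of $u$.

\smallskip
{\it Step 2: the lattice.} We use the variable $y=2mx/\pi\in(\R/4m\Z)^d$ and write $|y|$ for the periodic $\ell_\infty$-distance to $0$. For an $a$-block $S$, put
$$
\Gamma_{a,S}=\bigcup_{s\in S}\Big(s+\frac{a+[0,1)^d}L\Big),
$$
and define
$$
\|f\|_X=\max\bigg\{k^{-1/p}\|f\|_\infty,\ \max_{a,S}\bigg(\frac1{|\Gamma_{a,S}|}\int_{\Gamma_{a,S}}|f|^p\,dy\bigg)^{1/p}\bigg\}.
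$$
This lattice is $q$-normed and satisfies \eqref{upper}. Assertion (A) follows from $k^{1/p}\le\sigma/n$ and Bernstein's inequality in $L_\infty$.

\smallskip
{\it Step 3: test polynomials.} Let $R\ge1$. We call a pair $(s,a)$ \emph{occupied} if some node $y$ satisfies
$$
|y-s|\le R\qquad\text{and}\qquad\operatorname{dist}_\infty(y-a/L,\Z^d)\le R/L.
$$
One node occupies at most $(2R+1)^{2d}$ pairs. Suppose that
\begin{equation}\label{few}
(2R+1)^{2d}N<(mL)^d/4.
\end{equation}
Then there are a vector $a$, an $a$-block $S$ and a set $S_0\subset S$ with $|S_0|\ge k/2$ such that no pair $(s,a)$ with $s\in S_0$ is occupied.

For a suitable constant $C_1=C_1(d,p)$, the power of the Fej\'er kernel
$$
\varphi(y)=C_1\prod_{j=1}^d\bigg(\frac{\sin(\pi y_j/2)}{2m\sin(\pi y_j/(4m))}\bigg)^{2b}
$$
satisfies $\varphi\ge1$ on $[0,1]^d$ and $0\le\varphi(y)\lesssim(1+|y|)^{-(d+1)/q}$. Put
$$
\Phi(y)=\sum_{s\in S_0}\varphi(y-s),\qquad T_j(y)=\Phi(y)\big(e^{2\pi i(y_j-a_j/L)}-1\big),\quad j=1,\dots,d.
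$$
As functions of $x$, they have degree at most $(2b+4)m\le n$ in each variable. Integration over $\Gamma_{a,S}$ gives $\|\Phi\|_X\ge2^{-1/p}$. Moreover,
$$
\Phi\lesssim1,\qquad\Phi(y)^p\lesssim\Phi(y)^q\lesssim\sum_{s\in S}(1+|y-s|)^{-d-1}.
$$

We claim that $\|T_j\|_X\lesssim1/L$. First, $k^{-1/p}\|T_j\|_\infty\lesssim1/L$. Second, $|T_j|\lesssim1/L$ on $\Gamma_{a,S'}$ for every $a$-block $S'$, because of the exponential factor. Third, if $S'$ is an $a'$-block with $a'\ne a$, then by \eqref{design} the mean of $|T_j|^p$ over $\Gamma_{a',S'}$ is at most
$$
\frac Ck\sum_{h\in\Z^d}\frac{|S'\cap(S+h)|}{(1+\|h\|_\infty)^{d+1}}\lesssim\frac1k\le L^{-p}.
$$
This proves the claim.

Now let $y$ be a node. If $\operatorname{dist}_\infty(y-a/L,\Z^d)>R/L$, then $|T_j(y)|\ge(R/L)\Phi(y)$ for some $j$. Otherwise $|y-s|>R$ for all $s\in S_0$, and so $\Phi(y)\lesssim1/R$. Thus
$$
\Phi\le\frac LR\sum_{j=1}^d|T_j|+\frac CR\quad\text{at every node}.
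$$
We apply $\mathcal N$ and use \eqref{any} for $\Phi,T_1,\dots,T_d$ and the constant $1$. This gives
$$
2^{-1/p}\le\|\Phi\|_X\lesssim C_0^2/R,
$$
which is false for large $R=R(d,p,C_0)$. For this $R$, inequality \eqref{few} fails, and (B) follows.
\end{proof}

\begin{remark}
$(i)$ Consider the $\min(p,1)$-normed lattices on $\T^d$ that have an upper $p$-estimate and a Bernstein constant at most $\sigma$ on $\mathcal T_n^d$, where $n\le\sigma\le\infty$. By \cite[Theorem~2.10]{KT} and Theorems~\ref{main} and~\ref{lower}, the number of nodes needed in the worst case has the exact order
$$
\min\big\{\sigma,\,n^{1+\frac d{2p}}\big\}^d.
$$
So the count $\sigma^d$ of \cite{KT} is optimal precisely in the range $\sigma\lesssim n^{1+d/(2p)}$.

$(ii)$ All the sets $\Gamma_{a,S}$ lie in the cube $x\in[0,\pi/2]^d$, and the proof of {\rm (B)} is unchanged if $X$ is restricted to this cube. The substitution $\xi_j=\tan(x_j/2)$, followed by multiplication by $\prod_j(1+\xi_j^2)^n$, maps $\mathcal T_n^d$ into $\PP_{2dn}$. Absorbing this factor into the lattice, we see that \eqref{answer} is sharp for algebraic polynomials on $[0,1]^d$ as well.

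$(iii)$ For $\theta=2$ and $p<\infty$ we do not claim that \eqref{NA} is sharp.
\end{remark}

\section{Applications}

\subsection{Banach function spaces}

For the usual Banach function spaces, we obtain \eqref{kt} itself, with no weight and no invariance assumption.

\begin{corollary}\label{banach}
Let $X$ be a Banach lattice with continuous embeddings $L_\infty\subset X\subset L_1$ with respect to Lebesgue measure.

$(i)$ On $\T^d$, inequality \eqref{kt} holds for all $F\in\mathcal T_n^d$ with a partition into $N\le C_Xn^{d+d^2/2}$ cells.

$(ii)$ On $[-1,1]$, it holds for all $F\in\PP_n$ with $N\le C_Xn^{3/2}$ cells.
\end{corollary}

\begin{proof}
The classical Nikolskii inequalities give $\|P\|_\infty\lesssim n^d\|P\|_1$ for $P\in\PP_{dn}$ on $\T^d$, and $\|P\|_\infty\lesssim n^2\|P\|_1$ for $P\in\PP_n$ on $[-1,1]$. Hence Theorem~\ref{main}(B) applies with $p=q=\theta=1$, $\e=1/2$ and $\log(2M)\le C_X\log(2n)$. The logarithmic term in \eqref{NB} is absorbed by $\Lambda$.
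\end{proof}

In case $(i)$, the same embeddings give a Bernstein constant $O(n^{d+1})$, and hence $O(n^{d+d^2})$ cells by \cite{KT}. Case $(ii)$ may be compared with \cite[Theorem~5.2]{KT}, which uses $Cn^2$ equal intervals and requires $X$ to be rearrangement invariant.

\subsection{Optimal polynomial meshes}

\begin{corollary}\label{mesh}
Let $E$ be any nonempty compact subset of $\R^d$ or $\C^d$, let $n\in\N$ and $0<\e\le1$. There is a set $Y\subset E$ with $|Y|\le C_d(n/\e)^d$ such that
$$
\max_E|P|\le(1+\e)\max_Y|P|,\qquad P\in\PP_n.
$$
The constant $C_d$ depends only on $d$.
\end{corollary}

\begin{proof}
Let $X$ be the space of bounded Borel functions on $E$ with the supremum norm. Then $q=1$, $p=\infty$ and $\Lambda=M=1$. Put $j=\lceil1/\e\rceil$. Apply Theorem~\ref{main}(B) in degree $jn$ with accuracy $1/2$, and let $Y$ contain one point of each cell. Then $|Y|\lesssim(jn)^d$ and $\max_E|P^j|\le2\max_Y|P^j|$. Finally, $2^{1/j}\le1+1/j\le1+\e$.
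\end{proof}

\subsection{Historical notes}\label{hist}

Polynomial meshes were introduced by Calvi and Levenberg \cite{CL}. Bloom, Bos, Calvi and Levenberg \cite[Proposition~23]{BBCL} obtained meshes of $O((n\log n)^d)$ points on general compact sets; see also \cite{Br}. Kro\'o \cite{Kr} conjectured that $O(n^d)$ points suffice on convex bodies, and Dai and Prymak \cite{DP} proved this. In one variable, meshes of linear size were recently constructed on uniformly perfect subsets of $\R$ \cite{PV} and on quasicircles \cite{PPV}. Corollary~\ref{mesh} contains these existence statements, though not the explicit constructions.

Particular lattices may need far fewer nodes than \eqref{answer}. In $L_p$, $0<p\le2$, weighted discretization with a number of nodes proportional to the dimension is now known for general subspaces; see Reis and Rothvoss \cite{RR}, Dai and Kosov \cite{DK}, and the references there. Theorem~\ref{lower} shows that this does not extend to Banach lattices, even for trigonometric polynomials.

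Several of our tools have predecessors. Bos and Vianello \cite{BV} observed that a bounded ratio of Christoffel functions leads to optimal meshes, and Prymak \cite{Pr} established such a bound for Lebesgue measure on planar convex bodies. The inequality $|F|\le\widetilde W$ in Proposition~\ref{key}(B) is a weighted form of their observation. The new point is that a suitable measure exists for every finite set and every weight. Maximizing a single Gram determinant goes back to Kiefer and Wolfowitz \cite{KW}, and the choice of $v$ in Lemma~\ref{weak} is in the spirit of Lewis's change of density \cite{Le}. Separated sets are counted by means of peaking polynomials in \cite{Du} and \cite{DP}. Graphs of polynomials over a finite field are a standard source of almost disjoint sets; see, e.g., \cite{NW}.

\appendix
\section{Dimensions of polynomial spaces}

The following fact rests on Macaulay's classical argument with standard monomials.

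\begin{lemma}\label{doubling}
For every $S\subset\C^D$ and $m\in\N$, we have $h_S(2m)\le2^Dh_S(m)$.
\end{lemma}

\begin{proof}
Order the monomials by total degree, and lexicographically within each degree. Call $\alpha\in\Z_+^D$ standard if $x^\alpha|_S$ is not a linear combination of the restrictions of the preceding monomials. Then $h_S(m)$ is the number of standard $\alpha$ with $|\alpha|_1\le m$.

The order is preserved under multiplication by a monomial. Hence, if $\alpha$ is not standard, neither is $\alpha+\beta$ for any $\beta\in\Z_+^D$. It follows that the map
$$
\alpha\mapsto(\lfloor\alpha_1/2\rfloor,\dots,\lfloor\alpha_D/2\rfloor)
$$
sends standard exponents of degree at most $2m$ to standard exponents of degree at most $m$. Each fibre has at most $2^D$ elements.
\end{proof}

\end{document}
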